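\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Generic $G$-graded Azumaya algebras from a generic basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and a finite dimensional $G$-graded simple algebra $A$ over an algebraically closed field of characteristic zero. Aljadeff and Karasik attached to $A$ a graded algebra $\U$ with three properties: its graded ideals correspond to the ideals of its $e$-center, its nonzero graded quotients have the same graded identities as $A$, and its specializations are the graded forms of $A$. We give a short proof of their theorem that uses neither PI theory nor the classification of graded simple algebras. Our $\U$ is the span of a generic homogeneous basis of $A$ over the ring of its structure constants, with the discriminant inverted.

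We also show by an example that $A$ need not have a smallest field of definition.
\end{abstract}

\maketitle

\section{Introduction}

Many central simple algebras come with a grading: a crossed product is graded by a Galois group, and a symbol algebra by a product of two cyclic groups. Generic objects are another basic tool of the subject. The model is the algebra of generic matrices, which becomes Azumaya after a central localization and then specializes to every central simple algebra of the given degree. Aljadeff and Haile asked in the introduction of \cite{AH} whether each finite dimensional graded simple algebra has such an object, and Aljadeff and Karasik \cite{AK} showed that it does. The purpose of this paper is to give a short proof of their theorem.

Throughout, $G$ is a finite group with neutral element $e$, and $F$ is an algebraically closed field of characteristic zero. Algebras are associative, and isomorphisms preserve the $G$-grading. The \emph{$e$-center} of a graded algebra $B$ is $Z(B)_e=Z(B)\cap B_e$. We fix a $G$-graded simple algebra $A$ with $e$-center $F=F\cdot 1$ and with $\dim_F A=n<\infty$. A graded algebra $C$ over a field $L$ is a \emph{form} of $A$ if $E\otimes_L C\cong E\otimes_F A$ for some field $E$ containing $L$ and $F$. For a graded algebra $B$ over a subfield $k$ of $F$, we write $\Id_{G,F}(B)$ for the ideal of graded identities of the $F$-algebra $F\otimes_k B$.

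\begin{thm}[{\cite[Theorem 1.1]{AK}}]\label{main}
There are a subfield $k$ of $F$ and a $G$-graded $k$-algebra $\U$, with $e$-center $R$, such that the following hold.
\begin{enumerate}
\item $R$ is an integral domain.
\item $\Id_{G,F}(\U)\supseteq \Id_{G,F}(A)$.
\item Every nonzero graded homomorphic image $B$ of $\U$ has $\Id_{G,F}(B)=\Id_{G,F}(A)$.
\item The maps $I\mapsto I\U$ and $T\mapsto T\cap R$ are mutually inverse bijections between the ideals of $R$ and the two-sided graded ideals of $\U$.
\item The specializations of $\U$ are the forms of $A$, in the following sense.
\begin{enumerate}
\item Let $p$ be a prime ideal of $R$. Then $\U/p\U$ has $e$-center $R/p$, and
\[
E\otimes_{R/p}\U/p\U\cong E\otimes_F A
\]
for every algebraically closed field $E$ containing $R/p$ and $F$ as $k$-subalgebras.
\item Let $C$ be a form of $A$ over the field $L=Z(C)_e$. Then $k\subseteq L$, and there are a prime ideal $p$ of $R$ and a $k$-embedding $R/p\to L$ with $L\otimes_{R/p}\U/p\U\cong C$.
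\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}
The algebra of \cite{AK} is also an algebra over a subfield $k$, and we have only made this explicit. It is the same field, namely the smallest field of definition of $\Id_{G,F}(A)$; see Proposition \ref{same}. In (5a) the two copies of $k$ in $E$ have to agree. For instance, if $A$ is a noncommutative twisted group algebra of $\mathbb Z_3\times\mathbb Z_3$, the isomorphism class of $E\otimes_F A$ depends on where the embedding of $F$ sends the cube roots of unity.
\end{rem}

The proof in \cite{AK} localizes a relatively free algebra of $A$. It relies on the classification of graded simple algebras, on a long construction of identities that determines $k$, on graded central polynomials and the graded Posner theorem, on Kemer's representability theorem for graded algebras, and on Braun's criterion for Azumaya algebras.

We use none of these. We take a generic homogeneous basis of $A$, let $R$ be generated by its structure constants and the inverse of its discriminant, and let $\U$ be the $R$-span of the basis. Thus $R$ is finitely generated over $k$ and $\U$ is free of rank $n$ over $R$. Parts (1), (2) and (5b) can be read off from the construction. The Casimir element of the trace form gives (4). It also shows that the derivations of every specialization are inner, and then a dimension count gives (5a) and (3). Beyond linear algebra we need only the Nullstellensatz and the textbook facts on orbits stated in Section \ref{s:generic}.

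Generic forms were constructed earlier for twisted group algebras \cite{AHN} and for twisted Hopf algebras \cite{AKas}. The closest general result is due to Meir \cite[Theorem 1.3]{Meir}, who obtained the analogues of (1) and (5) for any finite dimensional algebraic structure in characteristic zero, by means of Deligne's theory of tensor categories. The individual tools below are classical. Orbits of structure constants and the rigidity of semisimple algebras go back to Gerstenhaber \cite{Ger}, Flanigan \cite{Fl} and Gabriel \cite{Gab}. Our ring $R$ is a graded noncommutative counterpart of the coordinate ring of Poonen's scheme of based \'etale algebras \cite{Po}, and is in the spirit of the versal torsors of \cite[Part I, \S5]{GMS}. Lemma \ref{field} is Weil's argument for the field of definition of an ideal \cite[Chapter I]{Weil}. For the Casimir element see Higman \cite{Hig}. What is offered here is the observation that these tools suffice for the whole of Theorem \ref{main}.

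The paper is organized as follows. Section \ref{s:field} defines $k$, and Section \ref{s:construction} defines $\U$. Section \ref{s:azumaya} proves the correspondence of ideals, and Section \ref{s:generic} completes the proof of Theorem \ref{main}. Section \ref{s:identities}, on which the proof does not depend, compares $k$ with the field of \cite{AK} and shows that $A$ may have no form over it.

\section{Field of definition}\label{s:field}

Fix a homogeneous basis $a_1,\dots,a_n$ of $A$, and let $g_i$ be the degree of $a_i$. Let $B$ be a graded algebra over a commutative ring $K$. By a \emph{graded basis} of $B$ we mean a $K$-basis $b_1,\dots,b_n$ with $b_i\in B_{g_i}$. Its \emph{table} is the point $(\gamma_{ij}^l)\in K^{n^3}$ given by $b_ib_j=\sum_l\gamma_{ij}^lb_l$. Two algebras with graded bases are isomorphic exactly when they have a table in common. We write $z=(z_{ij}^l)$ for the coordinates on $K^{n^3}$.

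Now let $K$ be a field of characteristic zero. Let $\Gamma(K)$ be the group of invertible $n\times n$ matrices $t$ with $t_{ij}=0$ whenever $g_i\neq g_j$. Given one graded basis $(b_i)$ of $B$, all of them have the form $(\sum_jt_{ij}b_j)_i$ with $t\in\Gamma(K)$. Taking the entries $t_{ij}$ with $g_i=g_j$ to be indeterminates, we obtain the \emph{generic basis} of $B$. It is a graded basis of $S_K\otimes_KB$, where $S_K=K[t_{ij},\det(t)^{-1}]$.

Let $P(B)\subseteq K[z]$ be the ideal of polynomials that vanish on all tables of $B$. Since $K$ is infinite, $P(B)$ is the kernel of the map $K[z]\to S_K$ that sends $z$ to the table of the generic basis. Kernels commute with field extensions, so
\begin{equation}\label{extension}
P(E\otimes_KB)=E\cdot P(B)\qquad\text{for every field }E\supseteq K.
\end{equation}
Put $P=P(A)$.

\begin{lem}\label{field}
There is a subfield $k$ of $F$ with the following properties.
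\begin{enumerate}
\item[(i)] $P$ is spanned over $F$ by $P_0=P\cap k[z]$.
\item[(ii)] If $E\otimes_LC\cong E\otimes_FA$, where $E$ is a field containing the fields $L$ and $F$, then $k\subseteq L$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a set $M$ of monomials that gives a basis of $F[z]/P$. For each monomial $m\notin M$ there is a unique $q_m\in P$ such that $m-q_m$ is a linear combination of $M$. The $q_m$ span $P$. Let $k$ be the field generated by their coefficients. Then (i) holds.

In the situation of (ii), $C$ has a graded basis, and $E\cdot P=E\cdot P(C)$ by \eqref{extension}. Choose an $L$-linear projection $\pi$ of $E$ onto $L$ and apply it to the coefficients of polynomials. It maps $E\cdot P(C)$ into $P(C)$, so $q_m-\pi(q_m)\in E\cdot P$. This difference is a linear combination of $M$, and $M$ is linearly independent modulo $E\cdot P$. Hence $q_m=\pi(q_m)\in L[z]$.
\end{proof}

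\section{Generic algebras}\label{s:construction}

For an algebra $B$ with a graded basis $(b_i)$, let $\tau(b)$ be the trace of left multiplication by $b$. Then $\tau(bb')=\tau(b'b)$. Moreover $\tau(B_g)=0$ for $g\neq e$, since multiplication by an element of $B_g$ sends each homogeneous component into a different one. The \emph{discriminant} $\det(\tau(b_ib_j))$ is the value, at the table of $(b_i)$, of the polynomial
\[
\Delta=\det\Big(\sum_{l,m}z_{ij}^lz_{lm}^m\Big)_{i,j}\in\mathbb Z[z].
\]

\begin{lem}\label{disc}
For every commutative $F$-algebra $K$, the value of $\Delta$ at any table of $K\otimes_FA$ is invertible.
\end{lem}

\begin{proof}
The set $\{a\in A:\tau(aA)=0\}$ is a two-sided graded ideal, by the two properties of $\tau$ just noted. It does not contain $1$, since $\tau(1)=n\neq0$. So it is zero, and the discriminant of $(a_i)$ is nonzero. A change of basis multiplies the discriminant by a unit.
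\end{proof}

\begin{defn}
Put $S=S_F$. Let $x_i=\sum_jt_{ij}a_j$ be the generic basis of $A$, and let $c=(c_{ij}^l)$ be its table. We define
\[
R=k\big[c_{ij}^l,\ \Delta(c)^{-1}\big]\subseteq S,\qquad
\U=Rx_1\oplus\dots\oplus Rx_n\subseteq S\otimes_FA .
\]
\end{defn}

Thus $\U$ is a graded $R$-algebra with graded basis $(x_i)$. The kernel of the map $k[z]\to R$, $z\mapsto c$, is $P_0$. Hence
\begin{equation}\label{presentation}
R\cong(k[z]/P_0)[\Delta^{-1}].
\end{equation}

\begin{prop}\label{identities}
The ring $R$ is a domain, and $\Id_{G,F}(\U)\supseteq\Id_{G,F}(A)$.
\end{prop}

\begin{proof}
The ring $R$ lies in the domain $S$. By \eqref{presentation} and Lemma \ref{field}(i), the ring $F\otimes_kR\cong(F[z]/P)[\Delta^{-1}]$ also embeds in $S$. So $F\otimes_k\U$ embeds in $S\otimes_FA$. The latter consists of functions $\Gamma(F)\to A$ with pointwise operations, and therefore satisfies the graded identities of $A$.
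\end{proof}

\section{Graded Azumaya algebras}\label{s:azumaya}

The rest of the proof is based on two identities for dual bases.

\begin{lem}\label{casimir}
Let $B$ be a unital graded algebra over a commutative ring $K$, with a graded basis $(b_i)$ of invertible discriminant. Let $(b_i^*)$ be the dual basis, so that $\tau(b_ib_j^*)=\delta_{ij}$. Then $b_i^*$ has degree $g_i^{-1}$, and for all $b\in B$,
\begin{gather}
\sum_ib_ib_i^*=\sum_ib_i^*b_i=1,\label{one}\\
\sum_ibb_i\otimes b_i^*=\sum_ib_i\otimes b_i^*b\quad\text{in }B\otimes_KB.\label{swap}
\end{gather}
\end{lem}

\begin{proof}
The component of $b_i^*$ of degree $g_i^{-1}$ pairs with every $b_j$ as $b_i^*$ does, so it equals $b_i^*$. Every $y\in B$ has the expansions
\[
y=\sum_j\tau(yb_j^*)\,b_j=\sum_j\tau(yb_j)\,b_j^* .
\]
Computing the trace of left multiplication by $b$ in each of the two bases gives $\tau(b)=\sum_i\tau(bb_ib_i^*)=\sum_i\tau(bb_i^*b_i)$. This holds for all $b$ and the trace form is nondegenerate, so \eqref{one} follows. Finally, the coefficient of $b_j\otimes b_i^*$ is $\tau(bb_ib_j^*)$ on the left of \eqref{swap} and $\tau(b_j^*bb_i)$ on the right, and these are equal.
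\end{proof}

Apply the lemma to the basis $(x_i)$ of $S\otimes_FA$. We have $\tau(\U)\subseteq R$, and the $x_i^*$ lie in $\U$ because $\Delta(c)$ is invertible in $R$. By \eqref{one}, $\U$ contains $1$. We identify $R$ with $R\cdot1$.

\begin{prop}\label{ideals}
Part $(4)$ of Theorem \ref{main} holds. For every ideal $I$ of $R$, the $e$-center of $\U/I\U$ is $R/I$. In particular $Z(\U)_e=R$.
\end{prop}

\begin{proof}
Let $u\in\U_e$. The element $\sum_ix_iux_i^*$ has degree $e$. It is central in $S\otimes_FA$, as we see by applying $y\otimes y'\mapsto yuy'$ to \eqref{swap}. So it lies in $S\otimes_FZ(A)_e=S\cdot1$. Its trace is $\tau(u\sum_ix_i^*x_i)=\tau(u)$, whence
\begin{equation}\label{average}
\sum_ix_iux_i^*=\frac{\tau(u)}{n}\in R\qquad(u\in\U_e).
\end{equation}

Let $T$ be a graded ideal of $\U$. If $v\in T$, then its $e$-component $v_e$ lies in $T$, so $\tau(v)=\tau(v_e)\in T\cap R$ by \eqref{average}. Hence every $u\in T$ satisfies
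\[
u=\sum_j\tau(ux_j^*)\,x_j\in(T\cap R)\,\U,
\]
and $T=(T\cap R)\U$. Conversely, let $I$ be an ideal of $R$. Then $I\U$ is a graded ideal, and $r\in I\U\cap R$ implies $nr=\tau(r)\in I$. So $I\U\cap R=I$.

Finally, if $u\in\U_e$ is central modulo $I\U$, then $u\equiv\sum_ix_iux_i^*$ modulo $I\U$ by \eqref{one}, and this sum lies in $R$.
\end{proof}

\begin{rem}
By \eqref{one} and \eqref{swap}, $\sum_ix_i\otimes x_i^*$ is a separability idempotent for $\U$ over $R$. So $\U$ is also Azumaya, in the ungraded sense, over its full center.
\end{rem}

\section{Generic $G$-graded Azumaya algebras}\label{s:generic}

We recall three standard facts about a linear algebraic group $\Gamma$ over an algebraically closed field \cite[1.4, 1.8, 6.7]{Borel}. If $\Gamma$ acts on a variety, the closure of an orbit is the union of that orbit and orbits of strictly smaller dimension. The dimension of an orbit is $\dim\Gamma$ minus the dimension of a stabilizer. The image of a homomorphism from $\Gamma$ to an algebraic group is closed, and its dimension is $\dim\Gamma$ minus the dimension of the kernel.

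\begin{prop}\label{rigid}
Let $E\supseteq F$ be an algebraically closed field and let $\phi:R\to E$ be a homomorphism of $k$-algebras. Then $B=E\otimes_R\U$ is isomorphic to $A_E=E\otimes_FA$.
\end{prop}

\begin{proof}
The group $\Gamma(E)$ acts on $E^{n^3}$ by change of basis. The tables of $B$ form one orbit, with stabilizer the group $\Aut_G(B)$ of graded automorphisms, and likewise for $A_E$. The table $\phi(c)$ of $B$ is a zero of $P_0$, which spans $P(A_E)$ by Lemma \ref{field}(i) and \eqref{extension}. So $\phi(c)$ lies in the closure of the orbit of $A_E$. To see that it lies in the orbit itself, it is enough to prove that
\[
\dim\Aut_G(B)\ \le\ d-1\ \le\ \dim\Aut_G(A_E),\qquad\text{where } d=\dim_FA_e .
\]

The units of $(A_E)_e$ form a group of dimension $d$. It acts on $A_E$ by conjugation, with kernel $E^\times$. This gives the second inequality.

A tangent vector to $\Aut_G(B)$ at the identity is a degree preserving derivation $D$ of $B$. Since $\phi(\Delta(c))\neq0$, Lemma \ref{casimir} applies to the basis $b_i=1\otimes x_i$. Put $w=\sum_iD(b_i)b_i^*\in B_e$. Applying $y\otimes y'\mapsto D(y)y'$ to \eqref{swap} and using \eqref{one}, we get
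\[
D(b)+bw=wb\qquad(b\in B).
\]
So $D$ is the commutator with an element of $B_e$. As $\dim_EB_e=d$ and $1$ is central, these commutators form a space of dimension at most $d-1$. This gives the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ideals}, $R$ is the $e$-center of $\U$ and (4) holds. Parts (1) and (2) are Proposition \ref{identities}.

(3) By (4), $B\cong\U/I\U$ for a proper ideal $I$ of $R$. The $F$-algebra $F\otimes_kR/I$ is nonzero and finitely generated, so by the Nullstellensatz it has an $F$-homomorphism onto $F$. This homomorphism induces a graded surjection from $F\otimes_kB$ onto $F\otimes_R\U$, which is isomorphic to $A$ by Proposition \ref{rigid}. Hence $\Id_{G,F}(B)\subseteq\Id_{G,F}(A)$. The opposite inclusion follows from (2).

(5a) The $e$-center is given by Proposition \ref{ideals}. For the isomorphism, apply Proposition \ref{rigid} to the map $R\to R/p\subseteq E$.

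(5b) Let $E\otimes_LC\cong E\otimes_FA$. Then $k\subseteq L$ by Lemma \ref{field}(ii). Let $\gamma\in L^{n^3}$ be any table of $C$. It is also a table of $E\otimes_FA$. So $P_0$ vanishes at $\gamma$ by \eqref{extension}, and $\Delta(\gamma)\neq0$ by Lemma \ref{disc}. By \eqref{presentation} there is a $k$-homomorphism $R\to L$ with $c\mapsto\gamma$. Its kernel $p$ is prime. The algebra $L\otimes_{R/p}\U/p\U$ has table $\gamma$, so it is isomorphic to $C$.
\end{proof}

\section{The field $k$, graded identities and graded forms}\label{s:identities}

We first check that our field $k$ is the one described in \cite[Theorem 1.5(2)]{AK}. For this comparison we use the main theorem of \cite{AH}: two finite dimensional $G$-graded simple $F$-algebras with the same graded identities are isomorphic. An ideal of polynomials is \emph{defined over} $L$ if it is spanned by polynomials with coefficients in $L$.

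\begin{prop}\label{same}
The field $k$ is the smallest subfield of $F$ over which $\Id_{G,F}(A)$ is defined.
\end{prop}

\begin{proof}
We have $\Id_{G,F}(A)=\Id_{G,F}(\U)$, and this $T$-ideal is generated by its multilinear elements. Write such an element as $\sum\lambda_if_i$, where the $f_i$ are multilinear over $k$ and the $\lambda_i\in F$ are linearly independent over $k$. Evaluating on $\U$ shows that each $f_i$ is an identity. So the ideal is defined over $k$.

Suppose it is defined over $L$, and let $\sigma\in\Aut(F/L)$. Applying $\sigma$ to a table of $A$ gives a graded simple algebra with the same identities as $A$. By \cite{AH} it is isomorphic to $A$, so $\sigma(P)=P$. The polynomials $q_m$ in the proof of Lemma \ref{field} are unique, so $\sigma$ fixes them and hence fixes $k$ pointwise. The fixed field of $\Aut(F/L)$ is $L$, and therefore $k\subseteq L$.
\end{proof}

In the arXiv version of \cite{AK}, Theorem 1.5(1) asserts in addition that $A$ has a form over $k$. Our proof does not use such a form, and the following example shows that there may be none. For a comparable phenomenon for modules see \cite[Section 6]{BR}.

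\begin{example}
Let
\[
G=\langle a,b,s\mid a^3=b^3=s^4=e,\ ab=ba,\ sb=bs,\ sas^{-1}=a^{-1}\rangle .
\]
Let $K$ be a commutative ring, let $\sigma$ be an automorphism of $K$ with $\sigma^4=1$, and let $w\in K$ satisfy $w^3=1$ and $\sigma(w)=w^{-1}$. Form the $K$-algebra generated by $v_a,v_b$ with $v_a^3=v_b^3=1$ and $v_av_b=wv_bv_a$. Extend $\sigma$ to it by $v_a\mapsto v_a^{-1}$, $v_b\mapsto v_b$. Let $C(K,\sigma,w)$ be the skew group ring obtained by adjoining $v_s$, with $v_s^4=1$, acting as $\sigma$. It is $G$-graded, and its $g$-component is $Kv_g$ for a unit $v_g$.

Let $\omega\in\mathbb C$ be a primitive cube root of unity. Take $A=C(\mathbb C^4,\sigma,w)$, where $\sigma$ is the cyclic shift and $w=(\omega,\bar\omega,\omega,\bar\omega)$. A nonzero graded ideal meets $A_e=\mathbb C^4$ in a nonzero $\sigma$-stable ideal. So $A$ is graded simple, and its $e$-center is $\mathbb C$.

Replacing $\mathbb C$ by $\mathbb Q(\omega)$ gives a form of $A$ over $\mathbb Q(\omega)$. There is also a form over $\mathbb Q(i)$. Indeed, take
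\[
K=\mathbb Q(i)[\theta]/(\theta^4+3),\qquad\sigma(\theta)=i\theta,\qquad w=(\theta^2-1)/2 ;
\]
these data become the previous ones after extension of scalars from $\mathbb Q(i)$ to $\mathbb C$. By Lemma \ref{field}(ii), $k\subseteq\mathbb Q(\omega)\cap\mathbb Q(i)=\mathbb Q$.

However, $A$ has no form over $\mathbb R$. Such a form would give an antilinear graded automorphism $\rho$ of $A$ with $\rho^2=1$. Since $\rho(v_g)\in A_e^\times v_g$, the map $\rho$ commutes with $\sigma$ on $A_e$ and fixes $w=v_av_bv_a^{-1}v_b^{-1}$. On $A_e=\mathbb C^4$ it is complex conjugation followed by a permutation of the coordinates. This permutation commutes with $\sigma$ and has order at most $2$, so it is $1$ or $\sigma^2$. In both cases $\rho(w)=\bar w\neq w$, a contradiction.

Thus $A$ has no form over $k=\mathbb Q$, and there is no smallest subfield of $\mathbb C$ over which it has a form.
\end{example}

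\medskip
\noindent\textit{Final remarks.} The finiteness of $G$ was never used. In Sections \ref{s:field}--\ref{s:generic}, characteristic zero served only to make $n$ invertible and to make the field $L$ of a form $C$ infinite. If $L$ is finite, define $P(C)$ as the kernel of $L[z]\to S_L$. Then \eqref{extension} still holds and the proofs are unchanged. So Theorem \ref{main} is valid for every group $G$ and every algebraically closed field $F$ whose characteristic does not divide $\dim_FA$. This gives a partial answer to the question on positive characteristic raised at the end of \cite{AK}.

\end{document}
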